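\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1.25in,bottom=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\al}{\alpha}
\newcommand{\ptorus}{{\Sigma_{1,1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Simple curves and characters]{Simple closed curves and surface group characters in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification:} Primary 57K20. Secondary 14M35.\\
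{\em Key words and phrases: character variety, simple closed curve, Turaev cobracket.}}

\begin{abstract}
Let $G$ be a simply connected simple complex group and $\Sigma$ a surface of negative Euler characteristic. We prove that simple closed curves generate the $G$-character ring of $\Sigma$ exactly when $G=SL_2$, or $G=SL_3$ and $\Sigma$ is the once-punctured torus. We also give a negative answer to Luo's question of whether $GL_n$-characters can be reconstructed from one-holed tori and four-holed spheres.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Let $G$ be a connected complex algebraic group with simple Lie algebra, such as $SL_n=SL_n(\BC)$. Let $\Sigma=\Sigma_{g,p}$ be a connected oriented surface with genus $g$, $p$ punctures, and fundamental group $\pi$. We always assume that its Euler characteristic is negative. The {\em character ring} $\cA(\Sigma;G)$ consists of the regular functions on $\Hom(\pi,G)$ which are invariant under conjugation.

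A closed curve $\gamma$ and a regular class function $\varphi$ on $G$ define an element $\varphi_\gamma$ of this ring by $\varphi_\gamma(\rho)=\varphi(\rho(\gamma))$. Let $\cS(\Sigma;G)$ be the subalgebra generated by all $\varphi_\gamma$ with $\gamma$ simple. For $SL_n$ it is generated by the coefficients of the characteristic polynomials of all simple closed curves.

The theory of $SL_2$-characters rests on two facts about simple curves. The first is that they generate: $\cS(\Sigma;SL_2)=\cA(\Sigma;SL_2)$. This comes from the trace identity of Vogt and Fricke, which removes the crossings of a curve one at a time. It underlies the relation with skein algebras \cite{Bu,CM} and the proof by Goldman and Xia \cite{GX} that the mapping class group is ergodic on $SU(2)$-character varieties.

In higher rank, Bridgeman, Canary and Labourie \cite{BCL} proved that finitely many traces of simple curves determine a Hitchin representation of a closed surface of genus at least $3$. They also pointed out that this fails for the pair of pants. The known generators for $SL_3$ and a free group of rank two \cite{Si,La} are traces of simple curves on $\ptorus$. We decide the generation problem for all $\Sigma$ and all simply connected $G$.

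\begin{thm}\label{thm-main}
Suppose $G$ is simply connected. Then $\cS(\Sigma;G)=\cA(\Sigma;G)$ if and only if $G=SL_2$, or $G=SL_3$ and $\Sigma=\ptorus$.
\end{thm}

For example, let $G=SL_n$ with $n\ge3$, and let $\Sigma\neq\ptorus$. However large the genus is, there is a curve with a single crossing whose trace is not in $\cS(\Sigma;G)$. It is not even in the Poisson algebra generated by $\cS(\Sigma;G)$.

The second fact is a theorem of Luo \cite{Lu1}, an instance of Grothendieck's reconstruction principle. The {\em level one subsurfaces} of $\Sigma$ are the $\pi_1$-injective one-holed tori and four-holed spheres. Luo proved that in positive genus, a complex function on the set of essential simple closed curves comes from an $SL_2$-character as soon as it does so on each level one subsurface. In \cite[\S0]{Lu2} he asked whether the principle holds for $GL_n$: if a function on $\pi$ restricts to a $GL_n$-character on the fundamental group of each level one subsurface, is it a $GL_n$-character?

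The hypothesis says nothing about a loop which lies in no level one subsurface. Hence a meaningful counterexample has to fail on the loops which do. Ours fails on the simple ones.

\begin{thm}\label{thm-main2}
Let $\Sigma$ be closed of genus $g$, with $2^g>n^2$.

(a) If $n\ge7$, there is a class function on $\pi$ which restricts to an $SL_n$-character on the fundamental group of every level one subsurface, but which agrees on simple closed curves with no $GL_n$-character of $\pi$.

(b) If $n\ge3$, there is a function on essential simple closed curves which comes from a $GL_n$-character on every level one subsurface, but not on $\Sigma$.
\end{thm}

Part (a) answers Luo's question. Part (b) shows that the direct $GL_n$ analogue of his theorem fails for every $n\ge3$. Sharper forms of both theorems appear in Section~\ref{sec-result}.

Our obstruction to generation lives at the abelian characters, far from the Hitchin component, so it does not conflict with \cite{BCL}. It does not settle the quantum version of the problem.

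\begin{question}
For generic $q$, is the $SL_n$ skein algebra of a closed surface generated by colored simple closed curves?
\end{question}

\begin{remark}
In Theorem~\ref{thm-main2}(b) only the traces of simple curves are prescribed, as in \cite{Lu1}. We do not know whether part (a) holds for $3\le n\le6$.
\end{remark}

\subsection{Related constructions}
The obstruction is a version of the cobracket of Turaev \cite{Tu}, who observed that the cobracket vanishes on powers of simple curves. Kawazumi and Kuno \cite{KK} used the cobracket to constrain the image of the Johnson homomorphism. Our operator is a sum over pairs of half-edges of a ribbon graph, like the Poisson bivector of Fock and Rosly \cite{FR}. Alekseev, Naef, Pulmann and \v Severa \cite{ANPS} used a second order operator of this kind to realize the cobracket on moduli spaces for Lie supergroups. Here the operator is built from a linear relation among the coroots of an ordinary group, and it becomes a derivation along the abelian characters.

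\section{Character rings}

\subsection{Basic definitions}\label{sec-basic}
Fix a maximal torus $T\subset G$ and a set $\Phi^+$ of positive roots of the Lie algebra $\fg$. Let $\ell=\dim T$ and $N=|\Phi^+|$. For $\al\in\Phi^+$ choose root vectors $e_{\pm\al}$ such that $h_\al=[e_\al,e_{-\al}]$ is the coroot. Roots are also regarded as characters of $T$. We abbreviate $\cA(\Sigma;G)$ and $\cS(\Sigma;G)$ to $\cA$ and $\cS$.

If $p\ge1$, then $\pi$ is free of some rank $k$, and $\cA=\BC[G^k]^G$.

If $p=0$, then $\pi$ has $k=2g$ generators and one relator $\mu$, which we view as a map $G^k\to G$. Let $\mathfrak m\subset\BC[G]$ be the ideal of the identity, and let $I\subset\BC[G^k]$ be the ideal generated by $\mu^*\mathfrak m$. Since $g\ge2$, the scheme defined by $I$ is a complete intersection with rational singularities \cite{HSS}, and in particular it is reduced. Taking $G$-invariants is exact, so $\cA=\BC[G^k]^G/I^G$. Exactness applied to the surjection $\BC[G^k]\otimes\mathfrak m\to I$ shows that every element of $I^G$ has the form
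\begin{equation}\label{eqn-ideal}
F(x)=\psi(x,\mu(x)),\qquad \psi\in\BC[G^k\times G]^G,\qquad \psi(\,\cdot\,,1)=0.
\end{equation}

\subsection{Derivations}
In both cases $\Hom(\pi,T)=T^k$. By a {\em derivation} we mean a linear map $\xi:\cA\to\BC[T^k]$ such that
\[\xi(FF')=\xi(F)\,F'|_{T^k}+F|_{T^k}\,\xi(F').\]
The kernel of a derivation is a subalgebra. Our derivations are indexed by the space
\[\cC=\Big\{c\in\BC^{\Phi^+}:\ \sum_{\al\in\Phi^+}c_\al h_\al=0\Big\}.\]
Its dimension is $N-\ell$, which is positive exactly when $\ell\ge2$. For $SL_n$ the dimension is $(n-1)(n-2)/2$.

\subsection{Results}\label{sec-result}
We will prove the following three statements. For a finite dimensional representation $V$ of $G$ and a closed curve $w$, write $\tr_{V,w}$ for the function $\rho\mapsto\tr_V\rho(w)$.

\begin{theorem}\label{thm-der}
There are derivations $\xi_c$, depending linearly on $c\in\cC$, with the following properties.

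(a) Each $\xi_c$ vanishes on $\cS$.

(b) If $\Sigma\ne\ptorus$, there is a closed curve $w$ with one crossing such that $\xi_c(\tr_{V,w})\ne0$ whenever $c\ne0$ and $G$ acts nontrivially on $V$.

(c) If $\Sigma\ne\ptorus$, then at least $N-\ell$ elements have to be added to $\cS$ to generate $\cA$.

(d) If $G=SL_n$, then each $\xi_c$ vanishes on the Poisson subalgebra generated by $\cS$, for Goldman's bracket.
\end{theorem}

\begin{theorem}\label{thm-ptorus}
If $G$ is not of type $A_1$ or $A_2$, then two distinct $G$-characters of $\ptorus$ agree on $\cS(\ptorus;G)$.
\end{theorem}

The {\em level} of a connected subsurface with genus $h$ and $b$ boundary components is $3h-3+b$. For closed $\Sigma$ and integers $n,m$, define a class function on $\pi$ by
\[f_{n,m}(\gamma)=\begin{cases}
n,&[\gamma]=0\text{ in }H_1(\Sigma;\BZ/2),\\
n-m,&\text{otherwise}.
\end{cases}\]

\begin{theorem}\label{thm-luo}
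Let $\Sigma$ be closed of genus $g$. Suppose $j\ge0$, $m=2^{j+2}$, $n\ge m-1$, and $2^g>n^2$.

(a) If $j\ge1$, then $f_{n,m}$ restricts to an $SL_n$-character on the fundamental group of every subsurface of level at most $j$.

(b) If $j=0$, then on every level one subsurface there is a $GL_n$-character which agrees with $f_{n,m}$ on simple closed curves.

(c) No $GL_n$-character of $\pi$ agrees with $f_{n,m}$ on all essential simple closed curves.
\end{theorem}

Theorem~\ref{thm-main2} consists of the cases $j=1$ and $j=0$ of Theorem~\ref{thm-luo}. The ``only if'' part of Theorem~\ref{thm-main} follows from Theorem~\ref{thm-der}(a,b) when $\Sigma\ne\ptorus$, and from Theorem~\ref{thm-ptorus} when $\Sigma=\ptorus$.

The ``if'' part is known. For $SL_2$ see \cite[Theorem 2.1]{GX}. By \cite{La}, the $SL_3$-character ring of the free group on $a,b$ is generated by the traces of $a$, $b$, $ab$, $ab^{-1}$, their inverses, and $aba^{-1}b^{-1}$. For the standard generators of $\pi_1(\ptorus)$, all nine curves are simple.

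After the preparations of Section~\ref{sec-bands}, the three theorems are proved in Sections~\ref{sec-der}, \ref{sec-ptorus} and~\ref{sec-luo}.

\section{Curves on a disk with bands}\label{sec-bands}

\subsection{The operator}
Fix $c\in\cC$. Consider regular functions $\Psi$ of finitely many variables $x_s\in G$. Each index $s$ has two {\em ends} $s^-$ and $s^+$. An element $y\in G$ {\em acts at} $s^-$ by $x_s\mapsto yx_s$, and at $s^+$ by $x_s\mapsto x_sy^{-1}$. For $X\in\fg$ and an end $u$, let $X^u\Psi$ be the derivative of $\Psi$ along the action of $\exp(\epsilon X)$ at $u$. Operators at different ends commute, and $X^uY^u-Y^uX^u=-[X,Y]^u$.

For distinct ends $u,v$ put
\[r^{uv}=\sum_{\al\in\Phi^+}c_\al\left(e_\al^u\,e_{-\al}^v-e_{-\al}^u\,e_\al^v\right),\]
so that $r^{vu}=-r^{uv}$. Given a linear order on the ends, define
\[\Delta=\sum_{u<v}r^{uv}.\]

\begin{lemma}\label{lemma-inv}
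Suppose $\Psi$ is invariant under the simultaneous action of $G$ at the ends in a set $U$. Then for every end $u$, whether in $U$ or not,
\[\sum_{v\in U\setminus\{u\}}r^{uv}\Psi=0.\]
\end{lemma}

\begin{proof}
We have $\sum_{v\in U}Y^v\Psi=0$ for all $Y\in\fg$. This proves the lemma if $u\notin U$. If $u\in U$, the sum equals
\[-\sum_\al c_\al\left(e_\al^ue_{-\al}^u-e_{-\al}^ue_\al^u\right)\Psi=\sum_\al c_\al h_\al^u\Psi,\]
which is zero since $c\in\cC$.
\end{proof}

Moving the first end $u$ to the last place changes $\Delta$ by $-2\sum_{v\ne u}r^{uv}$. Hence if $\Psi$ is invariant under simultaneous conjugation, $\Delta\Psi$ depends only on the cyclic order of the ends.

\subsection{Strands}
Let $S$ be a compact core of $\Sigma$ if $p\ge1$, and the complement of an open disk if $p=0$. Write $S$ as a disk $D$ with $k$ bands attached, in the standard way. Thus the bands come in consecutive groups along $\partial D$. There are $g$ groups consisting of two linked bands, and $\max(p-1,0)$ groups consisting of one band.

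Direct each band $s$ from one end $s^-$ to the other end $s^+$. The bands give free generators of $\pi_1(S)$, and so identify $\Hom(\pi_1(S),G)$ with $G^k$. Order the $2k$ ends counterclockwise along $\partial D$, starting from a point between two groups. This defines $\Delta$ on $\BC[G^k]$.

A {\em strand} is an arc running along a band from one end to the other, directed like the band. Take finitely many disjoint strands, with one variable for each. Their ends are also ordered along $\partial D$, so $\Delta$ acts on functions of the strand variables. For $x\in G^k$, let $\tilde x$ be the point at which every strand has the value of its band.

\begin{lemma}\label{lemma-strand}
Let $\Psi$ be a function of the strand variables, and let $F(x)=\Psi(\tilde x)$. Then $(\Delta F)(t)=(\Delta\Psi)(\tilde t)$ for all $t\in T^k$.
\end{lemma}

\begin{proof}
By the chain rule, a derivative at an end of a band is the sum of the derivatives at the strand ends which it contains. Thus $(\Delta F)(t)$ is the sum of $(r^{uv}\Psi)(\tilde t)$ over the pairs $u<v$ lying in different band ends.

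The remaining pairs come from two strands $s,s'$ in one band. Since $S$ is oriented, these strands occur in opposite orders at the two ends of the band. Their contribution is therefore $\pm(r^{s^-s'^-}-r^{s^+s'^+})\Psi$. At $\tilde t$ both strands have the same value $\tau\in T$, so
\[(X^{s^+}Y^{s'^+}\Psi)(\tilde t)=\big((\Ad_\tau X)^{s^-}(\Ad_\tau Y)^{s'^-}\Psi\big)(\tilde t).\]
The tensors $e_{\pm\al}\otimes e_{\mp\al}$ are fixed by $\tau$, and the contribution is zero.
\end{proof}

\subsection{Chords}
Every essential closed curve $w$ on $\Sigma$ is homotopic to a curve in $S$ made of disjoint strands and of {\em chords} of $D$, which join the strand ends in pairs. If $w$ is simple, this can be done by an isotopy, and then no two chords cross. Let $\varphi$ be a class function. Then $\varphi_w(x)=\Psi(\tilde x)$, where
\[\Psi=\varphi\big(x_{s_1}^{\pm1}\cdots x_{s_d}^{\pm1}\big).\]
Here $s_1,\dots,s_d$ are the strands in the order in which $w$ meets them, and the exponents record the direction of travel.

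\begin{lemma}\label{lemma-curve}
For $t\in T^k$,
\[(\Delta\varphi_w)(t)=2\sum (r^{uu'}\Psi)(\tilde t),\]
where the sum is over the pairs of chords $\{u,v\}$, $\{u',v'\}$ with $u<u'<v<v'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-strand} it is enough to compute $\Delta\Psi$. The function $\Psi$ is invariant under the simultaneous action at the two ends of a chord $\{u,v\}$. Lemma~\ref{lemma-inv} gives
\begin{equation}\label{eqn-chord}
r^{uv}\Psi=0,\qquad (r^{zu}+r^{zv})\Psi=0\quad\text{for every other end }z.
\end{equation}
So only the terms involving two different chords remain, four for each pair of chords.

If the chords do not cross, then one of them has no end of the other between its own ends. The four terms then cancel by \eqref{eqn-chord}. If $u<u'<v<v'$, then \eqref{eqn-chord} gives $(r^{uv'}+r^{vv'})\Psi=0$ and $r^{u'v}\Psi=r^{uu'}\Psi$. The four terms add up to $2r^{uu'}\Psi$.
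\end{proof}

\section{The Obstruction, Proof of Theorem~\ref{thm-der}}\label{sec-der}

The strategy is to restrict $\Delta F$ to the abelian representations, where the first derivatives of $F$ in the root directions vanish.

\subsection{Construction of the derivations}
For $F\in\BC[G^k]^G$ define
\[\xi_c(F)=(\Delta F)|_{T^k}.\]

\begin{lemma}\label{lemma-leibniz}
The map $\xi_c$ satisfies the Leibniz rule.
\end{lemma}

\begin{proof}
Conjugation by $\tau\in T$ preserves $F$ and fixes every $t\in T^k$. Hence $(X^uF)(t)=((\Ad_\tau X)^uF)(t)$. It follows that $e_{\pm\al}^uF$ vanishes on $T^k$. The difference $\Delta(FF')-(\Delta F)F'-F\Delta F'$ is a linear combination of products $(e_{\pm\al}^uF)(e_{\mp\al}^vF')$, so it vanishes on $T^k$ as well.
\end{proof}

\begin{lemma}\label{lemma-closed}
If $\Sigma$ is closed, then $\xi_c$ vanishes on $I^G$.
\end{lemma}

\begin{proof}
Push $\partial S$ slightly into $S$. The resulting curve has two {\em side} strands in each band, which it traverses in opposite directions. Put a {\em middle} strand between them. Every chord of the curve joins two ends which are adjacent in the cyclic order. Delete one chord. We are left with an arc from an end $u_0$ to an adjacent end $u_1$, and we take the word spelled by this arc as the relator $\mu$.

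Let $M$ be the product of the side variables along the arc, with exponents $\pm1$. The actions at $u_0$ and $u_1$ send $M$ to $yM$ and $My^{-1}$ respectively. For $t\in T^k$ we have $M(\tilde t)=1$, as $T$ is abelian.

Let $F$ be as in \eqref{eqn-ideal}. Then $F(x)=\Psi(\tilde x)$ with $\Psi=\psi(x^{\mathrm{mid}},M)$, where $x^{\mathrm{mid}}$ is the tuple of middle variables. By Lemma~\ref{lemma-strand} we have to show that $(\Delta\Psi)(\tilde t)=0$.

Since $\Psi$ is invariant under conjugation, we may start the linear order at a middle end. Then $u_0,u_1$ are consecutive, and so are the two ends of each remaining chord. The function $\Psi$ is invariant under the action at the ends of such a chord. By \eqref{eqn-chord}, the terms of $\Delta\Psi$ which involve these chords add up to zero. Three kinds of terms are left.

First, there are the terms with two middle ends. They vanish at $\tilde t$ because $\psi(\,\cdot\,,1)=0$.

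Second, there are the terms $\pm(r^{zu_0}+r^{zu_1})\Psi$ with $z$ a middle end. The operator $Y^{u_0}+Y^{u_1}$ differentiates along the conjugation of $M$. Hence $(Y^{u_0}+Y^{u_1})\Psi=0$ wherever $M=1$, whatever the middle variables are. These terms also vanish at $\tilde t$.

Finally, there is $\pm r^{u_0u_1}\Psi$. We have
\[(X^{u_0}Y^{u_1}\Psi)(\tilde t)=\frac{\partial^2}{\partial\epsilon\,\partial\epsilon'}\Big|_{0}\psi\big(t,\exp(\epsilon X)\exp(-\epsilon'Y)\big).\]
Subtracting the same expression with $X$ and $Y$ exchanged gives the derivative of $\psi(t,\,\cdot\,)$ at the identity in the direction $-[X,Y]$. Thus $(r^{u_0u_1}\Psi)(\tilde t)$ is the derivative in the direction $-\sum c_\al h_\al=0$.
\end{proof}

By these two lemmas, $\xi_c$ is a derivation on $\cA$ for every $\Sigma$.

\subsection{Proof of Theorem~\ref{thm-der}}
\begin{proof}
(a) For a simple curve the sum in Lemma~\ref{lemma-curve} is empty. The kernel of $\xi_c$ is a subalgebra, so it contains $\cS$.

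(b) Since $\Sigma\ne\ptorus$ has negative Euler characteristic, there are at least two groups of bands. Choose bands $a,b$ in different groups, and direct them so that
\[a^-<a^+<b^+<b^-.\]
Write $A,B\in T$ for the corresponding coordinates of $t\in T^k$. The curve $w=ab$ has the two chords $\{a^-,b^+\}$ and $\{a^+,b^-\}$, which cross once. Lemma~\ref{lemma-curve} gives $\xi_c(\tr_{V,w})(t)=-2\,\omega(A,B)$, where
\[\omega(A,B)=\sum_{\al\in\Phi^+}c_\al\big(\tr_V(e_\al Ae_{-\al}B)-\tr_V(e_{-\al}Ae_\al B)\big).\]
In particular,
\[\omega(A,A^{-1})=\sum_{\al\in\Phi^+}c_\al\tr_V(e_\al e_{-\al})\big(\al(A)^{-1}-\al(A)\big).\]
The trace form of $V$ is a nonzero multiple of the Killing form, so $\tr_V(e_\al e_{-\al})\ne0$. Distinct characters of $T$ are linearly independent. Hence this function of $A$ is nonzero when $c\ne0$.

(c) Keep the bands $a,b$. Choose $t$ such that the numbers $\beta(A)$, for all roots $\beta$, are distinct and different from $1$, and such that $\beta(B)\notin\{1,\beta(A)\}$ for all $\beta$. We show that the linear form $F\mapsto\xi_c(F)(t)$ determines $c$.

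Work in the adjoint representation, and let $K=x_ax_b-x_bx_a$. This operator valued function vanishes at $t$. Number the ends $a^-,a^+,b^+,b^-$ as $1,2,3,4$. If $X$ is a root vector for $\beta$, then $(X^iK)(t)=k_i(\beta)\,XAB$, where for $y=\beta(A)$ and $z=\beta(B)$,
\[k_1=1-z,\qquad k_2=-y(1-z),\qquad k_3=z(1-y),\qquad k_4=-(1-y).\]

Fix $\al\in\Phi^+$, and now let $y=\al(A)$, $z=\al(B)$. Choose polynomials $P,Q$ such that $P(A)$ and $Q(A)$ are the projections of $\fg$ onto the weight spaces of $\al$ and $0$. Consider the invariant function
\[F=\tr\big(P(x_a)\,K\,Q(x_a)\,K\big).\]
In a second derivative of $F$ at $t$, each factor $K$ must be differentiated once. Because of the projections, a term of $\Delta F$ survives only if the left factor is differentiated along $e_\al$ and the right one along $e_{-\al}$. Also
\[\tr\big(P(A)\,e_\al AB\,Q(A)\,e_{-\al}AB\big)=2yz,\]
since $[e_\al,[e_{-\al},e_\al]]=2e_\al$. Therefore
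\[\xi_c(F)(t)=2yz\,c_\al\sum_{i<j}\big(k_i(\al)k_j(-\al)-k_j(\al)k_i(-\al)\big).\]
As $k_1+k_2=-(k_3+k_4)$, the terms with $i\le2<j$ cancel. The other two give
\begin{align*}
\xi_c(F)(t)&=2yz\,c_\al\big[(1-z)(1-z^{-1})(y-y^{-1})-(1-y)(1-y^{-1})(z-z^{-1})\big]\\
&=4c_\al(1-y)(1-z)(y-z).
\end{align*}
By the choice of $t$, this determines $c_\al$.

Suppose $\cA$ is generated by $\cS$ and $F_1,\dots,F_d$. If $\xi_c(F_i)(t)=0$ for all $i$, then (a) and the Leibniz rule give $\xi_c(F)(t)=0$ for all $F$, and so $c=0$. Thus $d\ge\dim\cC=N-\ell$.

(d) Let $V=\BC^n$. Write $\tr_w$ for $\tr_{V,w}$, and extend this notation linearly to combinations of oriented closed curves.

Consider a crossing $o$ of two chords $\{u,v\}$, $\{u',v'\}$ of $w$, as in Lemma~\ref{lemma-curve}. It cuts $w$ into two loops. Let $w'_o$ be the one which runs from the first chord to the second, and $w''_o$ the other. The operator $X^u$ inserts $X$ into the trace at the first chord if this chord is traversed from $v$ to $u$, and inserts $-X$ otherwise. The same holds at $u'$. The product of the two signs is the intersection sign $\varepsilon_o$ of the oriented chords. Hence
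\[\xi_c(\tr_w)(t)=2\sum_o\varepsilon_o\,\omega\big(t(w'_o),t(w''_o)\big).\]
We have $\omega(B,A)=-\omega(A,B)$, and $\omega(1,B)=\sum c_\al\tr(h_\al B)=0$. So $\xi_c(\tr_w)$ depends linearly on the Turaev cobracket
\[\delta(w)=\sum_o\varepsilon_o\,(w'_o\otimes w''_o-w''_o\otimes w'_o),\]
in which contractible loops are set to zero.

Let $L$ be the subalgebra of the Goldman Lie algebra generated by the powers of simple curves. Turaev \cite{Tu} showed that $\delta$ vanishes on these powers, and that it is a $1$-cocycle for the Goldman bracket. Thus $\delta(L)=0$, and $\xi_c(\tr_\lambda)=0$ for all $\lambda\in L$.

The Lie algebra $L$ is graded by $H_1(\Sigma;\BZ)$. For homogeneous $\lambda,\lambda'\in L$, Goldman's formula \cite{Go} reads
\[\{\tr_\lambda,\tr_{\lambda'}\}=\tr_{[\lambda,\lambda']}-\frac{\lambda\cdot\lambda'}{n}\,\tr_\lambda\tr_{\lambda'},\]
where $\lambda\cdot\lambda'$ is the intersection number of the degrees. The algebra generated by the $\tr_\lambda$ with $\lambda\in L$ is therefore a Poisson subalgebra, and $\xi_c$ vanishes on it. It contains $\cS$, since traces of powers generate the class functions on $SL_n$.
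\end{proof}

\section{The Punctured Torus, Proof of Theorem~\ref{thm-ptorus}}\label{sec-ptorus}

The two bands of $\ptorus$ are linked, so the curve $w$ above is not available. We use the hyperelliptic involution instead.

\begin{proof}[Proof of Theorem~\ref{thm-ptorus}]
The group $G$ has a connected closed subgroup $H$ of type $B_2$ or $G_2$. This is clear if its Dynkin diagram has a multiple edge. Otherwise the diagram contains $A_3$, and we use $Sp_4\subset SL_4$. The Weyl group of $H$ contains $-1$, so $\varphi(h)=\varphi(h^{-1})$ for every class function $\varphi$ on $G$ and every $h\in H$.

Let $a,b$ be the standard generators of $\pi$, and let $\iota$ be the automorphism which inverts both of them. It is induced by the hyperelliptic involution, which preserves every simple closed curve up to isotopy and orientation. Hence for any $\rho:\pi\to H$, all functions in $\cS$ agree on $\rho$ and $\rho\circ\iota$.

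Suppose $A=\rho(a)$ and $B=\rho(b)$ generate a Zariski dense subgroup of $H$. Such pairs are Zariski dense in $H\times H$, since the pairs which topologically generate a compact form of $H$ are dense in the square of that form. By Richardson's theorem \cite{Ri}, a tuple in $G$ has a closed conjugation orbit if the Zariski closure of the group it generates is reductive. So the $G$-orbits of $\rho$ and $\rho\circ\iota$ are closed. If they define the same character, these orbits coincide, and some element of $G$ conjugates $(A,B)$ to $(A^{-1},B^{-1})$.

This element normalizes $H$ and induces an automorphism $\sigma$ of $H$ with $\sigma^2=1$. All automorphisms of $H$ are inner, so $\sigma$ lies in the adjoint group $\bar H$. The elements $\sigma$, $\sigma\bar A$ and $\sigma\bar B$ all belong to
\[J=\{h\in\bar H:h^2=1\}.\]
Thus $(\bar A,\bar B)$ lies in the image of the map $J^3\to\bar H^2$, $(h_0,h_1,h_2)\mapsto(h_0h_1,h_0h_2)$.

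For $\bar H=SO_5$ we have $\dim J=6$ and $\dim\bar H=10$. For $\bar H=G_2$ we have $\dim J=8$ and $\dim\bar H=14$. In both cases $3\dim J<2\dim\bar H$. We can therefore choose $(A,B)$ so that $(\bar A,\bar B)$ is outside the image. Then $\rho$ and $\rho\circ\iota$ have distinct characters.
\end{proof}

\section{Reconstruction, Proof of Theorem~\ref{thm-luo}}\label{sec-luo}

For a group $E$ of order $m\le n+1$, let $W_E$ be the sum of the augmentation ideal of $\BC[E]$ and $n-m+1$ trivial representations. It has dimension $n$, and every element other than the identity has trace $n-m$.

\begin{proof}[Proof of Theorem~\ref{thm-luo}]
Let $\Sigma'$ be a subsurface as in (a) or (b), with genus $h$ and $b$ boundary components. The assumptions give $g>j+2$, so $\Sigma'\ne\Sigma$ and $b\ge1$. Let $U$ be the image of $\pi_1(\Sigma')$ in $H_1(\Sigma;\BZ/2)$.

(a) We have
\[\dim U\le 2h+b-1\le(3h-3+b)+2\le j+2.\]
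Embed $U$ in $E=(\BZ/2)^{j+2}$. The pullback of $W_E$ to $\pi_1(\Sigma')$ has character $f_{n,m}$. A nonzero element of $E$ has the eigenvalue $-1$ with the even multiplicity $m/2$, so this representation takes values in $SL_n$.

(b) Here $m=4$. If $\dim U\le2$, argue as in (a) with $E=(\BZ/2)^2$.

Otherwise $\Sigma'$ is a four-holed sphere, and $H_1(\Sigma';\BZ/2)$ injects into $H_1(\Sigma;\BZ/2)$. An essential simple closed curve in $\Sigma'$ surrounds one or two of the holes. Its class in $H_1(\Sigma';\BZ/2)$ is nonzero, so $f_{n,4}$ takes the value $n-4$ on it. Map $\pi_1(\Sigma')$ to $E=\BZ/4$ by sending each of the four oriented boundary curves to $1$. Every essential simple closed curve goes to $\pm1$ or $2$, and so has trace $n-4$ in $W_E$.

(c) Cut $\Sigma$ along disjoint curves $\gamma_1,\dots,\gamma_g$ into a sphere with $2g$ holes. Choose standard generators $a_1,\dots,a_g,b_1,\dots,b_g$ of its fundamental group, in this order, such that $a_i$ and $b_i$ go around the two copies of $\gamma_i$. For subsets $u,v\subset\{1,\dots,g\}$ let
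\[a_u=\prod_{i\in u}a_i,\qquad b_v=\prod_{i\in v}b_i,\]
with the factors in increasing order. Then $a_ub_v$ is represented by a simple closed curve, possibly contractible, which surrounds the chosen holes. Its class modulo $2$ is $\sum_{i\in u}[\gamma_i]+\sum_{i\in v}[\gamma_i]$, which vanishes exactly when $u=v$.

Suppose $\rho:\pi\to GL_n$ has trace $f_{n,m}$ on all essential simple closed curves. It also has trace $n$ on contractible ones. Then
\[\tr\big(\rho(a_u)\rho(b_v)\big)=n-m+m\,\delta_{u,v}.\]
View both sides as $2^g\times2^g$ matrices indexed by $u$ and $v$. The left side has rank at most $n^2$, since it factors through the space of $n\times n$ matrices. The eigenvalues of the right side are $m$ and $m+2^g(n-m)$. The latter is positive if $n\ge m$. If $n=m-1$ it is negative, because $2^g>n^2>m$. So the right side has rank $2^g>n^2$, a contradiction.
\end{proof}

\end{document}
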